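# Embedded representability of the functors of Lagrangian correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an exact cylindrical Lagrangian correspondence between Liouville manifolds $M$ and $N$ which is proper over $N$. Gao represented its action on a Lagrangian $L\subset M$ by an immersed Lagrangian with a bounding cochain, assuming that $L\circ\mathcal L$ is a clean cylindrical immersion. We show, with no assumption on $L\circ\mathcal L$, that after stabilizing $N$ the action is represented by a single embedded exact Lagrangian, with no bounding cochain. The number of stabilizations depends only on $\dim M$, the coefficients are the integers, and neither manifold need be Weinstein. In particular, this applies to the graph of any Liouville sub-domain.

## 1. Introduction

This paper strengthens the main theorem of Gao [Ga1], which associates functors of wrapped Fukaya categories to Lagrangian correspondences. We replace its immersed objects by embedded ones, and remove its assumption on geometric compositions.

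### 1.1. Functors associated to Lagrangian correspondences

We use the partially wrapped Fukaya categories of Ganatra–Pardon–Shende, over $\mathbb Z$, and write $\tilde\times$ for their Künneth functor. An object $\mathcal L$ of $\mathcal W(M^-\times N)$ assigns to each $L\in\mathcal W(M)$ the $\mathcal W(N)$-module
$$\Phi_{\mathcal L}(L)=\hom_{\mathcal W(M^-\times N)}(L\tilde\times -,\mathcal L).$$
Modules of the opposite variance are covered by negating all Liouville forms.

Suppose that $\mathcal L\to N$ is proper, and that $L\circ\mathcal L$ is a cylindrical immersion with clean self-intersections. Then [Ga1, Theorem 1.2] represents the quilted version of this module by $L\circ\mathcal L$ with a bounding cochain.

The second hypothesis cannot always be achieved by a small perturbation. Build $T^*S^1$ from one 0-handle and one 1-handle, and let $\mathcal L$ be the graph of the inclusion of the completed 0-handle. If a curve $L$ crosses the cocore transversely away from its centre, then $L\circ\mathcal L$ is not cylindrical.

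Let $\mathbb D^a$ be $\mathbb C^a$ with the stop $\partial_\infty\mathbb R^a$, and let $D=i\mathbb R^a$. The stabilization functor
$$\Sigma=-\tilde\times D:\mathcal W(N)\to\mathcal W(N\times\mathbb D^a)$$
is fully faithful. We allow $N$ to carry an arbitrary stop $\mathfrak g$, with relative core $\mathfrak c_{N,\mathfrak g}$. Call $\mathcal L$ *proper* if $\mathcal L\cap(M\times\mathfrak c_{N,\mathfrak g})$ is compact. When $\mathfrak g$ is empty, this means exactly that $\mathcal L\to N$ is proper.

**Theorem 1.1.** *For every $n$ there is an integer $a$ with the following property. Let $M$ be a Liouville manifold of dimension $2n$, let $N$ be a stopped Liouville manifold, and let $\mathcal L\in\mathcal W(M^-\times N)$ be proper. For every $L\in\mathcal W(M)$ there is a properly embedded exact cylindrical Lagrangian*
$$L\star\mathcal L\in\mathcal W(N\times\mathbb D^a)$$
*such that:*

1. *The $A_\infty$-module $\Phi_{\Sigma\mathcal L}(L)$ is quasi-isomorphic to the Yoneda module of $L\star\mathcal L$.*
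2. *$HW^*(\Sigma K,L\star\mathcal L)\cong HW^*(L\tilde\times K,\mathcal L)$, naturally in $K\in H^*\mathcal W(N)$.*
3. *If $\mathcal L$ is transverse to $L\times N$, then $L\star\mathcal L$ can be chosen so that, over any prescribed compact subset of $N$, its symplectic reduction along $N\times\mathbb R^a$ is transverse and equals $L\circ\mathcal L$.*

Thus $L\star\mathcal L$ presents the geometric composition as a generating function presents an immersed Lagrangian. No twisted complexes or summands are involved.

**Theorem 1.2.** *Let $\mathcal A(M^-\times N)$ be the full subcategory of proper correspondences. There is an $A_\infty$-functor*
$$\Theta:\mathcal A(M^-\times N)\to \mathrm{func}\big(\mathcal W(M),\mathcal W(N\times\mathbb D^a)\big)$$
*which represents $\mathcal L\mapsto\Phi_{\Sigma\mathcal L}$ and satisfies $\Theta_{\mathcal L}(L)\cong L\star\mathcal L$.*

Theorem 6.1 below also allows a stop on $M$, and weakens properness.

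### 1.2. Some applications

**Corollary 1.3.**

1. *Let $U_0\subset M_0$ be any Liouville sub-domain, with $c_1(M)=0$. The graph correspondence defines a functor $\mathcal W(M)\to\mathcal W(U\times\mathbb D^a)$ on the whole wrapped Fukaya category.*
2. *Let $N$ be a Weinstein manifold and $M$ arbitrary. A proper $\mathcal L$ defines a functor $\Theta_{\mathcal L}:\mathcal W(M)\to\mathrm{Tw}\,\mathcal W(N)$ with $HW^*(K,\Theta_{\mathcal L}L)\cong HW^*(L\tilde\times K,\mathcal L)$.*
3. *Let $\mathcal L$ be proper, and regard $\mathcal L\tilde\times i\mathbb R^j$ as a correspondence from $M\times\mathbb D^j$ to $N$. It defines in the same way a functor $\mathcal W(M\times\mathbb D^j)\to\mathcal W(N\times\mathbb D^{a'})$ for some $a'$. So the construction can be iterated along a chain of proper correspondences.*

### 1.3. Earlier work

Functors from correspondences go back to Wehrheim–Woodward [WW] and, for immersed compositions, to Fukaya [Fu]. Gao [Ga2] identified the graph functor with an extension of Viterbo restriction which uses bounding cochains.

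The closest later results concern Weinstein manifolds.

- Jeong–Karabas–Lee [JKL] express immersed Lagrangians with positive-action bounding cochains as twisted complexes of cocores.
- Li–Nadler–Shende [LNS] treat composition of correspondences by microsheaves.
- Ganatra–Kuo–Li–Wu [GKLW] generalize Gao's theorem to stopped polarizable Weinstein manifolds. They give a criterion for a microsheaf kernel to preserve compact objects. We do not recover that criterion.
- The sectorial Viterbo functor [GPS2, Sy, HS] requires a Weinstein or stop removal hypothesis on the sub-domain.

These results do not give a single embedded representative, and they do not cover arbitrary Liouville targets.

Several ideas below are borrowed. High-codimension embeddings come from Shende [Sh], Nadler–Shende [NS] and [GPS3]. The passage to a bundle of Lagrangian planes, and the use of the Liouville flow to make actions small, follow [NS]. Stabilized Lagrangians appear in [NT], and wrapping in one factor appears for sheaves in [GKLW]. Our barriers are in the spirit of [Gr] and [GPS2]. The quadratic function in Proposition 4.5 is the usual device for Lefschetz thimbles [Se].

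The proof replaces $(M,L)$ by $(\mathbb C^a,\mathbb R^a)$ without changing the module. The correspondence then becomes the representing object. Section 2 collects foundations. Section 3 computes the module by wrapping in $N$ alone. Section 4 shows that it is unchanged by certain thickenings of $(M,L)$, and Section 5 reaches $(\mathbb C^a,\mathbb R^a)$ in three thickenings. Section 6 proves the theorems.

## 2. Wrapped Fukaya categories of products

### 2.1. Basic geometric setup

Liouville manifolds have finite type and carry a trivialization of the square of the canonical bundle. Lagrangians are properly embedded, exact, graded and spin. As in [GPS1], functors are understood up to zigzags of quasi-equivalences. We use without proof the standard transversality, gluing and compactness theory of holomorphic polygons in exact manifolds, and the monotonicity inequality [Si].

Write $Z$ for the Liouville field of $X$, $\phi^T$ for its flow, and $\mathfrak c_X$ for the core. Let $r_X$ be a radial function, and put $X_0=\{r_X\le1\}$. A stop is a closed subset $\mathfrak f\subset\partial_\infty X$. The relative core $\mathfrak c_{X,\mathfrak f}$ is the union of $\mathfrak c_X$ and the cone over $\mathfrak f$. The relative core of a product is the product of the relative cores.

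An *object* is a Lagrangian $A$ which is cylindrical at infinity and meets the relative core in a compact set. After an isotopy near infinity its primitive $f_A$ has compact support, and we always assume this. Write $A^\infty\subset X\setminus\mathfrak c_X$ for the full cone over $\partial_\infty A$. Call $A$ *conical* if $\lambda|_A=0$.

A *wrapping Hamiltonian* is a continuous function $h\geq0$, homogeneous of degree one, whose zero set is the relative core. Elsewhere it is required to be smooth, with complete flow. Let $A^s$ be the result of wrapping $A$ by $h$ for time $s$.

**(W1)** ([GPS1, §3], [GPS3, §5.1].) Isotopic objects are isomorphic, and
$$HW^*(A,B)=\varinjlim_s HF^*(A^s,B)=\varinjlim_s HF^*(A,B^{-s}).$$
The transition maps are products with continuation elements. Such a map is an isomorphism if the two Lagrangians remain disjoint at infinity during the isotopy.

### 2.2. Changing the Liouville form

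Let $\lambda_s=\lambda+s\,dg$ on $X$, with $g$ compactly supported. Let $h_N$ be a wrapping Hamiltonian on $N$. Choose a cutoff $\chi$ which is $0$ on $[0,R]$ and $1$ on $[2R,\infty)$.

The Liouville flow of $\lambda+\lambda_N+s\,d(\chi(h_N)g)$ is complete and scales $h_N$ exponentially. Hence a unique symplectomorphism $\psi_s$ of $X\times N$ is the identity on $\{h_N\le R\}$ and takes the original Liouville flow to this one. It preserves $h_N$. For every stop on $X$, it takes objects for $\lambda+\lambda_N$ to objects for $\lambda_s+\lambda_N$, and identifies the complements of the product stops as contact manifolds.

By [GPS2, Theorem 1.4], a family of stops whose complements form a trivial family of contact manifolds has constant wrapped category. We call the resulting equivalence *transport*. It takes $A_0$ to $A_1$ for every smooth family of objects $A_s$.

### 2.3. The Künneth functor

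Extend $f_L$ and $f_K$ with compact support. Then $L\times K$ is conical for $(\lambda-df_L)+(\lambda_N-df_K)$. Its transport to the original form is the cylindrization $L\tilde\times K$. This agrees with $L\times K$ on as large a compact set as we wish. If $L$ is conical, it also agrees with $L\times K$ outside an arbitrarily small conical neighbourhood of $L^\infty\times\mathfrak c_N$.

**(W2)** ([GPS2, Theorem 1.5 and its construction].) Cylindrization extends to a fully faithful bilinear $A_\infty$-functor. On cohomology it is induced by the identification
$$CF^*(L_0,L_1)\otimes CF^*(K_0,K_1)=CF^*(L_0\tilde\times K_0,L_1\tilde\times K_1).$$
This holds for transverse pairs which are disjoint at infinity, provided the Lagrangians and the almost complex structure are split on a sufficiently large compact set.

The identification holds for all the forms $\lambda_s$ at once. Therefore transport commutes with $K\mapsto L\tilde\times K$ on cohomology categories.

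We need an explicit model for $\Sigma$. Write $z=q+ip$ on $\mathbb C^a$, with Liouville form $\frac12(q\,dp-p\,dq)$. Fix a smooth $k:\mathbb R^a\to[1,\infty)$ which equals $1$ near $0$ and $|p|^2$ near infinity. Put
$$\Sigma A=\big\{\big(\phi^{\log k(p)}x,\ f_A(x)\nabla k(p)+ip\big):x\in A,\ p\in\mathbb R^a\big\}.\tag{2.1}$$
This embedded Lagrangian has the compactly supported primitive $f_A\cdot(k-\frac12p\cdot\nabla k)$. It meets $\{p=0\}$ in $A\times0$, so it is an object.

Applying (2.1) to the forms $\lambda-s\,df_A$ gives a family of objects ending at $A\times D$. Thus (2.1) is a model for $A\tilde\times D$. Applying it to a family $A_s$ shows that $\Sigma$ commutes with transport up to isotopy.

## 3. Quilted Floer cohomology for a conical Lagrangian

### 3.1. Definition

Let $L\subset X$ be conical. Call $\mathcal L\subset X\times N$ *admissible* if it is an object of $\mathcal W((X,\partial_\infty L)\times N)$. Call an object $K\subset N$ *regular* if
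$$\mathcal L^\infty\cap(L\times K^\infty)=\varnothing.$$
Then $\mathcal L\cap(L\times K)$ is compact.

The set $S$ of times $\sigma$ for which $K^\sigma$ is not regular is closed. It has measure zero by Sard's theorem, because it consists of lengths of Reeb chords between two Legendrians in $X\times\{h_N=1\}$.

Take $J=J_X\times J_N$, with the factors cylindrical and of contact type outside $X_0$ and $N_0$. We allow domain-dependent tame perturbations in a fixed compact subset of the interior of $X_0\times N_0$.

**Lemma 3.1.** *Let $K_0,\dots,K_d$ be regular. For large $T$, every holomorphic polygon with sides on the $L\times\phi^{-T}K_i$ and one side on $\phi^{-T}\mathcal L$ lies in $X_0\times N_0$.*

*The same holds with several such correspondences, pairwise disjoint at infinity. It also holds if the factors of the product sides undergo small positive isotopies, possibly as moving boundary conditions.*

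*Proof.* By Stokes' theorem the area is $O(e^{-T})$. Near $\partial(X_0\times N_0)$, the Lagrangian $\phi^{-T}\mathcal L$ equals $\mathcal L^\infty$. By admissibility and regularity it stays a fixed distance from the other boundary conditions there. Monotonicity therefore prevents the side on $\phi^{-T}\mathcal L$ from reaching $\partial(X_0\times N_0)$. Its corners lie inside, so the whole side does.

The other sides are products of Lagrangians which are conical outside $X_0$ and $N_0$. The maximum principle, applied to each component of the polygon, finishes the proof. ∎

Define $HF^*(L,\mathcal L,K)$ as the Floer cohomology of $(L\times K,\mathcal L)$ computed from these rescaled data. For $y\in HF^*(K_0,K_1)$, define
$$m_y:HF^*(L,\mathcal L,K_1)\to HF^*(L,\mathcal L,K_0)$$
by counting triangles with one corner on $L\times\{y\}$. Near that corner $J$ is split, and the $X$-component has a removable singularity.

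By Lemma 3.1 the usual arguments apply. The groups are independent of choices, the maps $m_y$ respect composition, and they commute with continuation maps for $\mathcal L$. Hence
$$P_{L,\mathcal L}(K)=\varinjlim_{\sigma\notin S}HF^*(L,\mathcal L,K^\sigma)$$
is a module over $H^*\mathcal W(N)$.

### 3.2. Comparison with the Künneth functor

**Lemma 3.2.**

1. *There is an identification $HF^*(L,\mathcal L,K)=HF^*(L\tilde\times K,\mathcal L)$. For any stop on $X$ for which $L$ and $\mathcal L$ are objects, the induced maps $\theta_K$ to $HW^*(L\tilde\times K,\mathcal L)$ satisfy*
$$\theta_{K_0}(m_yz)=\theta_{K_1}(z)\circ(1_L\otimes y).$$
2. *If $c$ is the continuation element of a positive isotopy through regular objects, then $m_c$ is an isomorphism.*

*Proof.* Cylindrize the products and $J$ only outside a very large compact set. The side on $\mathcal L$ is confined as before. The product sides have bounded geometry, so monotonicity keeps polygons in the unmodified region, where Lemma 3.1 applies. This gives the identification.

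Let $L^\epsilon$ be a small positive pushoff of $L$. Its continuation element $c_L$ counts discs whose boundary moves from $L$ to $L^\epsilon$. By the same confinement, the generators of $CF^*(L^\epsilon\tilde\times K_0,\mathcal L)$ in $X_0\times N_0$ span a subcomplex. For small $\epsilon$, the nearest point map $\iota$ identifies $CF^*(L,\mathcal L,K_0)$ with it. We claim that, in the cohomology of this subcomplex,
$$z\circ(c_L\otimes y)=\iota(m_yz).\tag{3.1}$$

Take the triangles defining $m_y$. Let the first factor of the side $L\times K_0$ move from $L$ to $L^\epsilon$ along an interval whose position is a parameter. When the interval tends to the output, we obtain $\iota m_y$. When it tends to the corner $y$, a split strip breaks off. In the rigid case its $N$-component is constant, and its $X$-component is a disc counted by $c_L$. This cobordism proves (3.1).

Let $c_0$ be the continuation element of a small positive pushoff of $K_0$. Compose both sides of the formula in (1) with the isomorphism $c_L\otimes c_0$. By (W2) and (3.1), they become the images of $\iota m_{c_0}m_yz$ and $\iota m_{y\circ c_0}z$. These agree, which proves (1).

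For (2), equation (3.1) and gluing identify $\iota m_c$ with the continuation map defined by moving both factors. For a short isotopy this is the nearest point map. A general isotopy can be subdivided. ∎

### 3.3. Wrapping in one factor

Let $X$ carry a stop $\mathfrak f$, and let $L$ be an object. Consider the following condition.

**(H)** *There are a wrapping Hamiltonian $h_X$, a neighbourhood $\mathfrak u$ of $\partial_\infty L$, and a closed set $\mathfrak o\supset\mathfrak f$ containing the forward $h_X$-orbit of $\mathfrak u$, such that $\mathcal L$ is an object of $\mathcal W((X,\mathfrak o)\times N)$.*

A proper correspondence satisfies (H) with $\mathfrak o=\partial_\infty X$. The condition is preserved by transport and by $\Sigma$.

**Proposition 3.3.** *If $L$ is conical and (H) holds, then $\theta$ induces a natural isomorphism*
$$P_{L,\mathcal L}(K)\cong HW^*_{(X,\mathfrak f)\times N}(L\tilde\times K,\mathcal L).$$

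*Proof.* The set $\mathcal L^\infty\cap(\mathfrak c_{X,\mathfrak o}\times N)$ is compact modulo scaling, and $h_N>0$ on it. So $h_X<\kappa h_N$ there, for some constant $\kappa$.

Let $H$ be a homogeneous smoothing of $\max(h_N,h_X/2\kappa)$ which is nondecreasing in both arguments. Require it to equal $h_N$ where $h_X\le\kappa h_N$, and $h_X/2\kappa$ where $h_X\geq3\kappa h_N$. This is a wrapping Hamiltonian on the product. Its flow preserves $h_X$ and $h_N$, and moves each coordinate forward along its own wrapping flow. Use $H$ to define $\mathcal L^{-\tau}$.

Consider a point of $(\mathcal L^{-\tau})^\infty$ over $\mathfrak c_X$ or over the cone on $\mathfrak u$. It flows forward into $\mathcal L^\infty\cap(\mathfrak c_{X,\mathfrak o}\times N)$. Hence $h_X<\kappa h_N$ along its orbit, and only its $N$-coordinate moves. This has two consequences.

- All the $\mathcal L^{-\tau}$ avoid, at infinity, one fixed conical neighbourhood of $L^\infty\times\mathfrak c_N$. So one cylindrization of $L\times K$ serves for all $\tau$.
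- Each $\mathcal L^{-\tau}$ is admissible, and $K^\sigma$ is regular for it exactly when $\sigma+\tau\notin S$.

Put $E(\sigma,\tau)=HF^*(L,\mathcal L^{-\tau},K^\sigma)$. By (W1) and Lemma 3.2(1), its limit over both variables is $HW^*(L\tilde\times K,\mathcal L)$.

If $\sigma+\tau\notin S$, choose a small $\delta$ dividing $\tau$. By (W1) and Lemma 3.2(2), every arrow in
$$E(\sigma,\tau)\to E(\sigma+\delta,\tau)\leftarrow E(\sigma+\delta,\tau-\delta)\to\cdots\leftarrow E(\sigma+\tau,0)$$
is an isomorphism. So $\varinjlim E(\sigma,0)$ surjects onto the double limit. The arrows commute with the maps from $E(\sigma_0,0)$ for $\sigma_0\le\sigma$. Thus a class which dies in $E(\sigma,\tau)$ also dies in $E(\sigma+\tau,0)$, which proves injectivity. ∎

## 4. Invariance under thickening

### 4.1. Thickenings

In this section $L\subset X$ is conical.

**Definition 4.1.** A *thickening* of $(X,L)$ consists of:

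- an exact symplectic manifold $(Y,\lambda_Y)$;
- a properly embedded coisotropic $C\subset Y$ and a submersion $\pi:C\to X$, with $\lambda_Y|_C=\pi^*\lambda$;
- a conical Lagrangian $L'\subset Y$ transverse to $C$, such that $\pi:L'\cap C\to L$ is a diffeomorphism.

We require a spin structure on $\ker d\pi$. The grading structure of $Y$ along $C$ must be induced by $TY\cong\pi^*TX\oplus(\ker d\pi\otimes\mathbb C)$. Along $L'\cap C$, the spin structure and grading of $L'$ must be induced by $TL\oplus i\ker d\pi$, up to a constant shift.

A *wall* is a function $t:C\to\mathbb R$ such that:

- $F=\{t\le0\}\cap\pi^{-1}\mathfrak c_X$ is compact;
- $t<0$ on $L'\cap\pi^{-1}\mathfrak c_X$;
- $dt|_{\ker d\pi}\ne0$ along $\partial F:=\{t=0\}\cap\pi^{-1}\mathfrak c_X$.

The Liouville field of $Y$ is tangent to $C$ and projects to $Z$. For $\mathcal L\subset X\times N$, the preimage $\pi^{-1}\mathcal L\subset Y\times N$ is an embedded, graded and spin Lagrangian with primitive $f_{\mathcal L}\circ\pi$.

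The basic example is the *linear thickening* of a spin Euclidean bundle $V\to X$ with a metric connection. Write $v=q+ip\in V\otimes\mathbb C$, and put
$$\lambda_V=\lambda+\tfrac12\big(\langle q,\nabla p\rangle-\langle p,\nabla q\rangle\big),\qquad C=\{p=0\},\qquad L'=iV|_L.$$
The curvature term of $d\lambda_V$ vanishes along $C$. We take $Y$ to be a neighbourhood of $C$ on which $d\lambda_V$ is symplectic.

**Definition 4.2.** A thickening is a *Liouville thickening* if:

1. $Y$ is the completion of a Liouville domain $Y_0$ whose boundary is transverse to the fibres of $\pi$ over $\mathfrak c_X$.
2. There is a wall for which a neighbourhood of $F$ is symplectomorphic to an open subset of a linear thickening, compatibly with $C$, $\pi$, $L'$ and the spin structure on $\ker d\pi$.

By flowing $Y_0$ forward we may assume that $F$ lies in its interior.

### 4.2. Lifting a correspondence

The Lagrangian $\pi^{-1}\mathcal L$ is usually not cylindrical. A *lift* of $\mathcal L$ is an isotopy of cylindrical Lagrangians $\mathcal L'_T$, defined for large $T$, with compactly supported primitives. Together with their primitives, they must agree with $\pi^{-1}\mathcal L$ outside
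$$\{(x,y): r_Y(x)\geq e^T,\ \ x\notin\mathcal U,\ \ r_N(y)\le\kappa\, r_Y(x)\}.\tag{4.1}$$
Here $\mathcal U$ is a conical neighbourhood of $L'^\infty$, and $\kappa$ is locally bounded in $T$.

**Lemma 4.3.** *For a Liouville thickening, every admissible $\mathcal L$ has a lift. Each $\mathcal L'_T$ is admissible for $L'$, and has the same regular objects as $\mathcal L$. Moreover, $\Sigma\mathcal L'_T$ is a lift of $\Sigma\mathcal L$.*

*Proof.* Choose a radial function $r$ on $Y\times N$ which equals $r_Y$ near the compact set
$$B=(\partial Y_0\cap\pi^{-1}\mathfrak c_X)\times\mathfrak c_N.$$
This set misses $L'\times N$. By Definition 4.2(1), the Hamiltonian vector field $X_r$ is not tangent to $C\times N$ along $B$. So, near the part of the cone on $B$ with $1\le r\le2$, there is a retraction $\varrho$ onto $C\times N$ which is constant along $X_r$.

Let $\beta$ be a scale-invariant cutoff which equals $1$ near $B$ and has small support. Let $\chi(r)$ rise from $0$ to $1$ inside $(1,2)$. The primitive $f_T$ of $\phi^{-T}\mathcal L$ is $O(e^{-T})$, and its support shrinks to $\mathfrak c_X\times\mathfrak c_N$. On $\{r\le2\}$ put
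$$\tilde\lambda=\lambda_Y+\lambda_N-d\big(\chi\,\beta\cdot f_T\circ\pi\circ\varrho\big).$$
For large $T$ we have $\tilde\lambda(X_r)=r+O(e^{-T})>0$ on the collar, so the Liouville field of $\tilde\lambda$ points outward there. Also, $\tilde\lambda$ vanishes on $\pi^{-1}\phi^{-T}\mathcal L$ near $r=2$.

Extend this Lagrangian cylindrically in the completion of $(\{r\le2\},\tilde\lambda)$. Identify that completion with $Y\times N$ by the map which is the identity on $\{r\le1\}$ and intertwines the Liouville flows. Nothing changes outside the support of $\beta$. Applying $\phi^T$ gives $\mathcal L'_T$.

The set (4.1) misses $(L'\cup\mathfrak c_Y)\times N$, and $\pi$ maps $C\cap(L'\cup\mathfrak c_Y)$ properly to $L\cup\mathfrak c_X$. This gives the statements on admissibility and regularity.

Finally, formula (2.1) commutes with $\pi^{-1}$, because $\pi$ is equivariant. In that formula $k\geq1$ and $|z|^2=O(k)$. So the modified part again lies in a set of the form (4.1). ∎

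### 4.3. Barriers

Fix the boundary conditions for a strip, or for a triangle defining $m_y$. A *barrier* is a compact domain $\Omega$ with a tame almost complex structure near $\partial\Omega$, subject to two conditions. All intersections of the product sides with the correspondence lie in the interior of $\Omega$. No polygon, broken or not, meets $\partial\Omega$ for any tame domain-dependent extension of the structure.

Counts inside a barrier define Floer groups and maps $m_y$, independent of the extension. Two nested barriers with disjoint boundaries give the same answer, since one almost complex structure can be adapted to both.

Given a wall, extend $t$ to $Y$ and choose $\eta\in\ker d\pi$ with $dt(\eta)=1$ near $\partial F$. Choose a function $\tau$ which vanishes on $C$ and has $d\tau=\pm\omega(\eta,\cdot)$ along $C$. Then $\{t,\tau\}\neq0$. For the appropriate sign, $w=t+i\tau$ is therefore holomorphic near $\partial F$ for some tame $J_Y$.

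Choose a compact domain $\Omega_1\subset Y$ such that $\Omega_1$ meets $\pi^{-1}\mathfrak c_X$ in $F$, and $\partial\Omega_1$ meets it in $\partial F$.

**Lemma 4.4.** *Let $K_0,K_1$ be regular, transverse, and disjoint at infinity. For large $T$, the domain $\Omega=\Omega_1\times N_0$ with $J_Y\times J_N$ is a barrier for $L'\times\phi^{-T}K_i$ and $\pi^{-1}\phi^{-T}\mathcal L$.*

*Proof.* The intersection points with the correspondence approach $(L'\cap F)\times\mathfrak c_N$, which is interior to $\Omega$. All areas are $O(e^{-T})$. Take a sequence of polygons with $T\to\infty$, and let $\Xi$ be the set of its limit points in a small neighbourhood of $\partial\Omega$. We show in three steps that $\Xi$ misses $\partial\Omega$.

First consider a point outside $(L'\cup\pi^{-1}\mathfrak c_X)\times\mathfrak c_N$. Near it, the boundary conditions are eventually empty or equal to one fixed smooth Lagrangian, namely $L'\times K_i^\infty$ or $\pi^{-1}\mathcal L^\infty$. Monotonicity excludes this point from $\Xi$.

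Next let $x\in L'\setminus\pi^{-1}\mathfrak c_X$. By admissibility there are a ball $B_x$ around $x$ and a compact neighbourhood $N_1$ of $\mathfrak c_N$ such that $B_x\times N_1$ eventually misses the correspondence. By the first step, the polygons eventually miss $B_x\times\partial N_1$. Their parts in $B_x\times N_1$ thus project to proper holomorphic curves in $B_x$ with boundary on $L'$. These are nonconstant, since a polygon is connected and has a side on the correspondence. Monotonicity in $Y$ excludes $\{x\}\times\mathfrak c_N$.

It remains to exclude $\partial F\times\mathfrak c_N$. Take a small compact neighbourhood $\mathcal N$ of this set which misses $L'\times N$. For some $\delta>0$, we have $|t|\geq2\delta$ on $\partial\mathcal N\cap(\pi^{-1}\mathfrak c_X\times\mathfrak c_N)$. By the first two steps, eventually $|w|>\delta$ wherever a polygon $u$ meets $\partial\mathcal N$.

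So $w\circ u$, restricted to $u^{-1}\mathcal N$, is proper over $\{|w|<\delta\}$ and has real boundary values. It is nonconstant on each connected component, since $u$ is connected and has corners outside $\mathcal N$. If it takes a value in this disc, it covers a half-disc by the open mapping theorem. This bounds the area from below, a contradiction. ∎

Apply the lemma to the trivial thickening $Y=C=X$ with $t=-1$. It shows that the data of Section 3 are barriers for large $T$. After undoing the rescaling, these exhaust $X\times N$. Hence *any barrier computes $HF^*(L,\mathcal L,K)$ and $m_y$.*

### 4.4. The invariance statement

**Proposition 4.5.** *Fix a Liouville thickening. Let $\mathcal L$ be admissible and transverse to $L\times N$, and let $\mathcal L'$ be any member of a lift. Then*
$$P_{L,\mathcal L}\cong P_{L',\mathcal L'}$$
*as $H^*\mathcal W(N)$-modules, up to a shift depending only on the thickening.*

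*Proof.* It suffices to give isomorphisms $HF^*(L,\mathcal L,K)\cong HF^*(L',\mathcal L',K)$ for generic regular $K$, commuting with the maps $m_y$.

*Step 1: localization.* The isotopy $\mathcal L'_T$ extends to a cylindrical Hamiltonian isotopy which fixes a neighbourhood of $L'\times N$. This carries barriers to barriers, so we may take $T$ as large as we like.

The Lagrangian $\phi^{-T}\mathcal L'_T$ agrees with $\pi^{-1}\phi^{-T}\mathcal L$ on $Y_0\times N$ and near $L'\times N$. So Lemma 4.4 applies to it. We take $\Omega_1$ small enough to lie in $Y_0$ and in the neighbourhood of Definition 4.2(2).

*Step 2: passage to the linear thickening.* Regard this barrier as lying in the linear thickening of $V$. There is a second wall there, $|q|^2-\rho^2$, with $\rho$ large.

The connection defines $J_V=J_X\oplus i$, which is tame near $C$. The complex quadratic function
$$Q(v)=|q|^2-|p|^2+2i\langle q,p\rangle$$
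is $J_V$-holomorphic, because the connection is metric. So Lemma 4.4 applies to the second wall with $w=Q-\rho^2$. For small $\Omega_1$ the two barriers are nested, and we may count polygons in the outer one.

Let $J_z$ be a small regular perturbation of $J_X\times J_N$. We may use its lift $J_z\oplus i$ for this count. Indeed, by Gromov compactness, no polygon in a barrier touches the boundary after a sufficiently small change of almost complex structure.

*Step 3: polygons lie in the zero section.* A polygon for $J_z\oplus i$ consists of a $J_z$-polygon $u$ in $X\times N$ and a holomorphic section $v$ of $u^*V\otimes\mathbb C$. The section is real on the side labelled by $\mathcal L$, and imaginary on the rest of the boundary. It vanishes at the two corners where these conditions meet.

Thus $Q(v)$ is holomorphic with real boundary values. It is therefore constant, and equal to zero. On the boundary $|Q(v)|=|v|^2$, so $v=0$ there. Unique continuation gives $v=0$ everywhere.

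The same argument shows that the normal Cauchy–Riemann operator is injective. Its index is zero, so it is invertible. Hence the regular moduli spaces upstairs and downstairs coincide.

*Step 4: signs and choices.* Trivialize $u^*V$ as a spin bundle. The normal boundary conditions become the constant real and imaginary subspaces, with trivial spin structures. Deform the connection linearly to the trivial one. By Step 3, the operators stay invertible. So the normal direction contributes to degrees and orientations exactly as a trivial factor does, namely by an overall shift.

Steps 3 and 4 also apply to continuation strips, so the isomorphism is independent of the perturbations. It is locally constant in $T$, since a small change of $T$ preserves the finitely many regular counts involved. For two objects $K_0,K_1$ we may therefore use a common $T$. The identification of triangles then gives compatibility with $m_y$. ∎

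## 5. Thickening to Euclidean space

We construct three successive Liouville thickenings of a conical pair $(X,L)$. The first two are described on a Liouville domain. We round its corners, and extend $C$, $L'$ and $\pi$ to the completion by the Liouville flow.

### 5.1. Polarizing

Call $(X,L)$ *polarized* if $TX$ has a graded spin Lagrangian subbundle whose restriction to $L$ is $TL$, with its grading and spin structure.

**Lemma 5.1.** *Every conical pair $(X,L)$ has a polarized Liouville thickening, of dimension bounded in terms of $\dim X$.*

*Proof.* Let $\dim X=2n$. Homotope the grading structure so that $L$ has phase zero. The unitary frames compatible with it form a principal bundle $\mathrm{Fr}$ for
$$G=\{g\in U(n):(\det g)^2=1\}.$$
The spin bundle of $L$ maps $\mathrm{Spin}(n)$-equivariantly to $\mathrm{Fr}|_L$.

Embed $\mathrm{Spin}(n)$ in some $O(d)$, and let $\mathrm{St}$ be the Stiefel manifold of $d$-frames in $\mathbb R^m$. For $m$ large in terms of $n$, it is sufficiently connected that the spin bundle of $L$ also maps equivariantly to $\mathrm{St}$. Hence
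$$\mathcal G=(\mathrm{Fr}\times\mathrm{St})/\mathrm{Spin}(n)\to X$$
has a section over $L$. The pullback of $TX$ to $\mathcal G$ has a tautological graded spin Lagrangian subbundle, which restricts to $TL$ along this section.

The compact group $G\times O(m)$ is a structure group for $\mathcal G$, and it acts transitively on the fibre. So the section is a reduction of the structure group over $L$, and there is a connection making it parallel.

Embed the fibre equivariantly in an orthogonal representation, and add a complement to the associated vector bundle. This embeds $\mathcal G$ in $X\times\mathbb R^\ell$. After a fibrewise translation, the section over $L$ is zero. The horizontal lift of $Z$ is then $Z+\xi_0(x,q)$, where $\xi_0$ is a Euclidean Killing field on each fibre. This lift preserves $\mathcal G$, and $\xi_0$ vanishes on $L\times0$.

Let $e(x,q)$ be the squared fibrewise distance to $\mathcal G$. Put $\xi=\xi_0+\epsilon\nabla_qe$, and consider
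$$\lambda_Y=\lambda-p\,dq+d\langle p,\xi\rangle\quad\text{on}\quad Y_0=\{x\in X_0,\ e\le\delta,\ |p|\le\delta'\}\subset X\times\mathbb C^\ell.$$
The Liouville field is
$$\dot x=Z+O(|p|),\qquad\dot q=\xi,\qquad\dot p=p-(\partial_q\xi)^{\mathsf T}p.$$
Since $\partial_q\xi_0$ is skew, $|p|$ increases for small $\epsilon$. Also $\dot e=\epsilon|\nabla_qe|^2+O(|p|)$. So $Y_0$ is a Liouville domain if $\delta$, and then $\delta'$, are small.

Take $C=\{p=0\}$, $L'=L\times i\mathbb R^\ell$, and the wall $e-\delta/2$. Definition 4.2 holds, with the trivial linear thickening as model. The pair $(Y_0,L'\cap Y_0)$ retracts onto $\mathcal G|_{X_0}$ and its section over $L$. So the tautological subbundle, summed with $i\mathbb R^\ell$, is a polarization. All dimensions can be bounded in terms of $n$. ∎

### 5.2. Embedding in a cotangent bundle

**Lemma 5.2.** *Let $(X,L)$ be polarized, and let $b$ be large in terms of $\dim X$. There is a Liouville thickening with a codimension zero embedding $j:Y_0\to T^*\mathbb R^b$ such that*
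$$j^{-1}(\mathbb R^b)=L'\cap Y_0,\qquad j^*\lambda_{\mathrm{can}}=\lambda_Y+dg,\qquad g|_{L'}=0.$$
*The embedding respects gradings and spin structures.*

*Proof.* We work on a domain slightly larger than $X_0$. Since $\lambda|_L=0$, there is a function $g_0$ which vanishes on $L$ and has $dg_0=\lambda$ at the points of $L$.

Choose a smooth Euclidean embedding $(q_i)$ of the domain. Write $\lambda-dg_0=\sum p_i\,dq_i$, with all $p_i$ vanishing on $L$. Add further coordinate pairs with $q_i=0$, whose $p_i$ cut out $L$ and whose differentials span its conormal bundle. This gives an embedding $j$ in $T^*\mathbb R^b$ which meets $\mathbb R^b$ cleanly along $L$, with $j^*\lambda_{\mathrm{can}}=\lambda-dg_0$.

Let $\nu_X$ be the symplectic normal bundle. Along $L$ we have $T\mathbb R^b=TL\oplus\nu_L$, where $\nu_L\subset\nu_X$ is Lagrangian. Give these bundles the gradings and spin structure for which
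$$(TX,TL)\oplus(\nu_X,\nu_L)=(\mathbb C^b,\mathbb R^b).$$
Add to this equation the complexification of a real complement to the polarization. It follows that, after increasing $b$,
$$(\nu_X,\nu_L)\cong(V\otimes\mathbb C,\,iV|_L)$$
for a spin bundle $V$, compatibly with all structures.

The map $(x,v)\mapsto j(x)+v$ is a tubular neighbourhood which identifies $iV|_L$ with the nearby part of $\mathbb R^b$. The pulled-back symplectic form agrees with $d\lambda_V$ along $X$. Apply Moser's argument, using the fibrewise radial primitive of their difference. This primitive vanishes on $iV|_L$, so the Moser isotopy preserves $iV|_L$.

We obtain a symplectic embedding of a thin disc bundle $Y_0\subset V\otimes\mathbb C$ over $X_0$. The two Liouville forms differ by a closed form which restricts to $-dg_0$ on $X$ and to zero on $iV|_L$. This gives $g$.

The Liouville field of $\lambda_V$ has vertical part $v/2$ and horizontal part $Z+O(|v|^2)$. So $Y_0$ is a Liouville domain. Definition 4.2 holds with the wall $|q|^2-\delta$, for small $\delta$. ∎

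### 5.3. Reaching $\mathbb C^{b+1}$

**Lemma 5.3.** *Suppose $(X,L)$ admits an embedding as in the conclusion of Lemma 5.2. Then it has a Liouville thickening with $Y=\mathbb C^{b+1}$ and $L'=\mathbb R^{b+1}$. Its Liouville form differs from the standard one by the differential of a compactly supported function.*

*Proof.* The map $(x,t)\mapsto(j(x),t-g(x))$ embeds $(X_0\times[-3,3],\lambda+dt)$ in $J^1\mathbb R^b$. The preimage of the zero section is $(L\cap X_0)\times0$. Dilate the image into a Darboux chart of $(S^{2b+1},S^b)$, and symplectize. This embeds
$$\big(\{(x,s,t)\in X\times\mathbb R^2:s>r_X(x),\ |t|<3\},\ \lambda+s\,dt\big)$$
in $\mathbb C^{b+1}$, preserving Liouville forms. The preimage of $\mathbb R^{b+1}$ is $\{x\in L,\ t=0\}$.

Choose a properly embedded curve $y\mapsto(\alpha(y),\beta(y))$ in $\{\alpha\geq2,\ |\beta|<3\}$ such that:

- it equals $(2,y)$ near $y=0$, and $\beta\ne0$ for $y\neq0$;
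- $\beta=\pm1$ near $y=\pm\infty$;
- $I(y)=\int_0^y\alpha\,d\beta$ has compact support.

For example, suitably smooth the path $(2,0)\to(2,2)\to(4,2)\to(4,1)\to(\infty,1)$ and its mirror image.

Let $\rho(r)\geq r$ be positive, constant near $0$, and equal to $r$ for large $r$. With $r=r_X(x)$, define
$$e(x,y)=\big(\mathrm{Reeb}^{-I(y)\rho'(r)}(x),\ \rho(r)\alpha(y),\ \beta(y)\big).$$
This is a proper embedding of $X\times\mathbb R$ in $\mathbb C^{b+1}$. Since $(\mathrm{Reeb}^{\vartheta})^*\lambda=\lambda+r\,d\vartheta$, we have
$$e^*(\lambda+s\,dt)=\lambda+d\big(I\cdot(\rho-r\rho')\big).$$

The image $C$ meets $\mathbb R^{b+1}$ transversely in $e(L\times0)$. The function $I\cdot(\rho-r\rho')$ has compact support and vanishes there. Extend it to a compactly supported function $g_1$ which vanishes on $\mathbb R^{b+1}$. Then $\lambda_Y=\lambda_{\mathrm{std}}-dg_1$ and $\pi(x,y)=x$ define a thickening.

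At infinity, the fibres over $\mathfrak c_X$ are rays in the $s$-direction. So Definition 4.2(1) holds for a large domain whose boundary is a level set of $s$ near these rays.

For Definition 4.2(2), take the wall $y^2-\delta$. The chart
$$(x,q,p)\mapsto\big(\mathrm{Reeb}^{-2q\rho'(r)}(x),\ 2\rho(r)-p,\ q\big)$$
identifies a neighbourhood of $F$ with part of the linear thickening of the trivial line bundle. ∎

## 6. Representability

### 6.1. The general statement

**Theorem 6.1.** *For every $n$ there is an even integer $a$ with the following property. Let $X$ be a stopped Liouville manifold of dimension $2n$. Let $L\in\mathcal W(X)$ and $\mathcal L\in\mathcal W(X\times N)$ satisfy (H). Then there is an object $\mathcal K\in\mathcal W(N\times\mathbb D^a)$ which represents $\hom(L\tilde\times-,\Sigma\mathcal L)$ and has properties (2) and (3) of Theorem 1.1.*

*Proof. Step 1: construction.* Transport to the form $\lambda-df_L$, so that $L$ is conical. Perturb $\mathcal L$ to be transverse to $L\times N$. By Section 2.3, these changes do not affect the cohomology of the module.

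Apply Lemmas 5.1, 5.2 and 5.3 in turn. We may choose $a=b+1$ even and depending only on $n$. Lift the correspondence at each stage by Lemma 4.3. Each lift is transverse to $L'\times N$, because $L'$ is transverse to $C$. We arrive at an admissible $\mathcal L'\subset\mathbb C^a\times N$. After regrading $\mathcal L'$, Propositions 3.3 and 4.5 give
$$HW^*(L\tilde\times K,\mathcal L)\cong P_{L,\mathcal L}(K)\cong P_{\mathbb R^a,\mathcal L'}(K).$$
Let $\mathcal K$ be the transport of $\mathcal L'$ to the standard form on $\mathbb C^a$.

*Step 2: return to the wrapped category.* On $\mathbb D^a$, the wrapping Hamiltonian $\frac12|p|^2$ has flow $q\mapsto q-sp$. Its forward flow preserves the open cone
$$\{\langle q,p\rangle<0,\ |p|<2\epsilon|q|\},$$
which contains $e^{-i\epsilon}\mathbb R^a\setminus0$.

Rotate this picture by $e^{i\epsilon}$. Avoiding a closed stop is an open condition. So, for small $\epsilon$, the pair $(\mathbb R^a,\mathcal L')$ satisfies (H) for the stop $e^{i\epsilon}\partial_\infty\mathbb R^a$, with $\mathfrak o$ given by $e^{i\epsilon}\{|p|\le2\epsilon|q|\}$.

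Apply Proposition 3.3, transport to the standard form, and rotate back. In the complement of the standard stops, $e^{-i\epsilon}\mathbb R^a$ is isotopic to $D$, and $e^{-i\epsilon}\mathcal K$ is isotopic to $\mathcal K$. Adjusting the grading once more if necessary, we obtain a natural isomorphism
$$HW^*(L\tilde\times K,\mathcal L)\cong HW^*(D\tilde\times K,\mathcal K).\tag{6.1}$$
After reordering the factors, this is property (2).

*Step 3: arbitrary test objects.* Repeat Steps 1 and 2 with $N\times\mathbb D^a$ and $\Sigma\mathcal L$ in place of $N$ and $\mathcal L$, using the same thickenings. By Lemma 4.3 we may use the stabilizations of the previous lifts. Also, $\Sigma$ commutes with transport. Hence
$$HW^*(L\tilde\times K,\Sigma\mathcal L)\cong HW^*(D\tilde\times K,\Sigma\mathcal K),$$
naturally in $K\in H^*\mathcal W(N\times\mathbb D^a)$.

The right side is computed in $\mathbb D^a\times N\times\mathbb D^a$. Since $a$ is even, the exchange of the two copies of $\mathbb C^a$ lies in $SO(2a)$. It is therefore joined to the identity by maps which preserve the Liouville form and the stop. Thus $\Sigma\mathcal K$ is isotopic to $D\tilde\times\mathcal K$, where $\mathcal K$ now lies in the last two factors. By (W2) and $HW^*(D,D)=\mathbb Z$,
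$$HW^*(L\tilde\times K,\Sigma\mathcal L)\cong HW^*(K,\mathcal K).\tag{6.2}$$

*Step 4: the chain level.* Choose a cocycle in $\hom(L\tilde\times\mathcal K,\Sigma\mathcal L)$ which corresponds to the unit of $\mathcal K$ under (6.2). By the $A_\infty$ Yoneda lemma, it defines a module homomorphism
$$\hom(-,\mathcal K)\to\hom(L\tilde\times-,\Sigma\mathcal L).$$
Since (6.2) is natural, this homomorphism induces its inverse on cohomology. It is therefore a quasi-isomorphism.

*Step 5: the reduction.* A lift agrees with $\pi^{-1}\mathcal L$ near $L'\times N$. So its composition with $L'$ is the immersion $L\circ\mathcal L$. The two transports preserve $h_N$ and are the identity on $\{h_N\le R\}$, where $R$ is arbitrary. If $\mathcal L$ was already transverse to $L\times N$, the perturbation in Step 1 can be made outside this set. This proves property (3). ∎

### 6.2. Proofs of the results in the introduction

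*Proof of Theorems 1.1 and 1.2.* Apply Theorem 6.1 with $X=M^-$ and $\mathfrak o=\partial_\infty M$, and put $L\star\mathcal L=\mathcal K$. This proves Theorem 1.1.

By the Künneth functor and $\mathcal W(M^-)=\mathcal W(M)^{op}$, the module $\Phi_{\Sigma\mathcal L}(L)$ is $A_\infty$-functorial in $\mathcal L$ and $L$. Since $a$ is independent of both, all its values are representable modules over the one category $\mathcal W(N\times\mathbb D^a)$. The Yoneda embedding is a quasi-equivalence onto these modules. Inverting it gives $\Theta$. ∎

*Proof of Corollary 1.3.* For (1), the graph of the completed inclusion $U\to M$ is conical, graded and spin. It projects diffeomorphically to $U$, so it is proper.

For (2), the image of the Künneth functor generates when both factors are Weinstein with mostly Legendrian stops [GPS2, Corollary 1.18]. So $\Sigma$ is an equivalence on twisted complexes. Compose $\Theta_{\mathcal L}$ with its inverse, and use Theorem 1.1(2).

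For (3), put $X=M^-\times\mathbb D^j$. By (2.1) and properness, the part of $(\Sigma\mathcal L)^\infty$ over $\mathfrak c_{N,\mathfrak g}$ projects into
$$O=\{r_M<\kappa|p|^2,\ |q|<\kappa|p|\}$$
for some $\kappa$. Let $h_X$ be a smoothed maximum of $\frac12|p|^2$ and a small multiple of $r_M$, equal to the former on $\{r_M\le\kappa|p|^2\}$. Its flow preserves $r_M$ and $p$, and is $q\mapsto q-sp$ on that set.

Take a compact neighbourhood of $\partial_\infty L$ which misses the stop. Within $\{r_M\le\kappa|p|^2\}$, the ratio $|q|/|p|$ is bounded on it. So after a finite time this neighbourhood leaves $O$ forever. A sufficiently long wrapping of $L$ therefore satisfies (H), with $\mathfrak o$ the complement of $O$. Now apply Theorem 6.1 and the Yoneda argument above. ∎

### 6.3. Further questions

We do not know whether the stabilization can be removed, at the level of twisted complexes, for an arbitrary Liouville manifold $N$. We have not compared $L\star\mathcal L$ at the chain level with Gao's pair $(L\circ\mathcal L,b)$, which is constructed in different foundations. We also have not compared the functor of Corollary 1.3(1) with the sectorial Viterbo functor. For Weinstein manifolds, the microsheaf version of that comparison is [LNS, Proposition 2.1.1].
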